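# Almost dominant generalized slices via the Gauss decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda$ be a dominant coweight of a connected reductive complex group $G$. Let $\mu\leqslant\lambda$ be a coweight whose pairing with every positive root is at least $-1$, and let $\mu^+$ be its dominant Weyl conjugate. Krylov and Perunov proved that the generalized transversal slice $\overline{\mathcal W}^\lambda_\mu$ is isomorphic to $\overline{\mathcal W}^\lambda_{\mu^+}\times\mathbb A^{\langle 2\rho^\vee,\,\mu^+-\mu\rangle}$, and they determined its image in the affine Grassmannian. We deduce both statements directly from the Gauss decomposition. The isomorphism is given by left and right multiplication by constant elements of $G$, and its inverse is read off at $z=\infty$. The same formula applies to convolution diagrams over slices.

## 1. Introduction

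### 1.1. Generalized transversal slices

Fix a connected reductive complex group $G$. Braverman, Finkelberg and Nakajima [BFN] attached to a dominant coweight $\lambda$ and a coweight $\mu\leqslant\lambda$ an affine variety $\overline{\mathcal W}^\lambda_\mu$. It comes with a morphism $p\colon\overline{\mathcal W}^\lambda_\mu\to\overline{\mathrm{Gr}}{}^\lambda_G$ to a Schubert variety in the affine Grassmannian. For dominant $\mu$ one recovers the usual transversal slice to $\mathrm{Gr}^\mu_G$.

Call $\mu$ *almost dominant* if $\langle\alpha^\vee,\mu\rangle\geqslant-1$ for all positive roots $\alpha^\vee$. For such $\mu$, the main theorem of Krylov and Perunov [KP, Theorem 3.4] describes the image of $p$ and states that
$$\overline{\mathcal W}^\lambda_\mu\simeq\overline{\mathcal W}^\lambda_{\mu^+}\times\mathbb A^{\langle 2\rho^\vee,\,\mu^+-\mu\rangle}.$$

Their proof is the only earlier one known to us. It first describes the attractor of the loop rotation, using the theorem on repellents from [Kr] and an embedding of the slice into the product of $\overline{\mathrm{Gr}}{}^\lambda_G$ with a zastava space. It then trivializes $p$ with the help of the thick affine Grassmannian. Finally, it identifies the fiber with an affine space by combining the smoothness theorem of Muthiah and Weekes [MW] with the Białynicki-Birula theorem. Zhou [Zho] gave another proof of the smoothness theorem, as well as local product decompositions along the strata of an arbitrary slice.

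### 1.2. Main results and structure of the paper

We prove the theorem of Krylov and Perunov without any of these ingredients. Let $K$ be the group of formal loops at $z=\infty$ with value $1$ there. The intersection $Kz^\mu\cap z^\mu K$ does not involve a Borel subgroup, so up to conjugation it depends only on the Weyl orbit of $\mu$. We show that, for almost dominant $\mu$, the space of loops defining the generalized slices is this intersection multiplied on each side by a constant unipotent group.

Section 2 fixes notation and proves the two standard factorizations that we need. In Section 3 we write the space of loops as an intersection of two cosets (Proposition 3.1) and deduce the theorem (Theorem 3.2). Section 4 treats minuscule coweights and convolution diagrams.

### 1.3. Acknowledgements

The statement of the theorem, apart from the explicit formula, is due to Krylov and Perunov. The groups $U^\mu$ and $U^\mu_-$ below also come from [KP], where they give coordinates in the minuscule case. The subgroup $U_-K\cap z^\mu Kz^{-\mu}$ is used in the proof of [KP, Proposition 3.1].

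The matrix description of slices is from [BFN]. We follow [MW] in treating it functorially and in splitting off unipotent factors on the left and on the right. For dominant $\mu$, our Proposition 3.1 is a well-known description of transversal slices; see [Zho, Section 3.1] and [CY, Section 6.1]. Our contribution is its extension to almost dominant $\mu$ and the factorization that results.

## 2. Definitions and basic properties

### 2.1. Main objects

Choose opposite Borel subgroups $B=TU$ and $B_-=TU_-$ of $G$. As in [KP], $\Lambda\supset\Lambda^+$ are the coweights and the dominant coweights, $\Delta^\vee_+$ is the set of positive roots, $2\rho^\vee$ is their sum, and $W$ is the Weyl group.

For an affine algebraic group $H$, we regard $H[z]$, $H[z^{-1}]$, $H[z^{\pm1}]$, $H[[z^{-1}]]$ and $H((z^{-1}))$ as functors on commutative $\mathbb C$-algebras $R$. Unless stated otherwise, an *element* means an $R$-point, for arbitrary $R$. We write $h(\infty)$ for the value of $h\in H[[z^{-1}]]$ at $z^{-1}=0$, and set
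$$H_1:=\{h\in H[[z^{-1}]]\mid h(\infty)=1\},\qquad K:=G_1 .$$
The group $G$ normalizes $K$. For a closed subgroup $H\subset G$, the group $HK=KH$ consists of those $g\in G[[z^{-1}]]$ with $g(\infty)\in H$. We put
$$G[z^{-1}]_{U_-}:=\{g\in G[z^{-1}]\mid g(\infty)\in U_-\}=G[z^{\pm1}]\cap U_-K .$$

Let $x_{\alpha^\vee}\colon\mathbb G_a\to G$ be the root subgroups. Multiplying them in a fixed order gives coordinates on $U$ and on $U_-$. For every root $\alpha^\vee$ and every $\mu\in\Lambda$,
$$z^\mu x_{\alpha^\vee}(f)z^{-\mu}=x_{\alpha^\vee}\big(z^{\langle\alpha^\vee,\mu\rangle}f\big).\tag{2.1}$$

The set of roots $\{\alpha^\vee\in\Delta^\vee_+\mid\langle\alpha^\vee,\mu\rangle<0\}$ is closed under addition within the root system. So the product of the corresponding root subgroups is a closed subgroup $U^\mu\subset U$, and the opposite roots give $U^\mu_-\subset U_-$. Both are affine spaces, of dimension equal to the cardinality of this set. By (2.1),
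$$z^\mu U^\mu z^{-\mu}\subset K,\qquad z^{-\mu}U^\mu_-z^\mu\subset K.\tag{2.2}$$

### 2.2. Matrix description of slices

Let $\mathrm{Gr}_G=G((z))/G[[z]]$. For $\lambda\in\Lambda^+$, let $\overline{\mathrm{Gr}}{}^\lambda_G$ be the closure of the orbit $G[[z]]\cdot z^\lambda$. Its preimage in $G[z^{\pm1}]$ is denoted by
$$\overline{\mathcal X}{}^\lambda=\overline{G[z]z^\lambda G[z]}\subset G[z^{\pm1}]\subset G((z^{-1})).$$
It is stable under left and right multiplication by $G[z]$, and in particular by $G$.

**Definition 2.1** (Generalized transversal slice). For $\lambda\in\Lambda^+$ and $\mu\in\Lambda$, put
$$\mathcal W_\mu:=U_1\,z^\mu T_1\,U_{-,1},\qquad \overline{\mathcal W}^\lambda_\mu:=\mathcal W_\mu\cap\overline{\mathcal X}{}^\lambda .$$
The morphism $p\colon\overline{\mathcal W}^\lambda_\mu\to\overline{\mathrm{Gr}}{}^\lambda_G$ sends $g$ to its class in $\mathrm{Gr}_G$.

This is the standard group-theoretic definition, used for instance in [MW]. For every $\mu\leqslant\lambda$, it agrees with the definition by $G$-bundles on $\mathbb P^1$, and $p$ is the map forgetting the $B$-structure [BFN, Section 2(xi)]. We take the intersection scheme-theoretically. Our isomorphisms also hold for the reduced structures, since reduction commutes with taking the product with an affine space.

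### 2.3. Gauss decomposition

The next lemma is standard.

**Lemma 2.2.**

(a) *An element of $G((z^{-1}))$ has at most one factorization $uhv$ with $u\in U((z^{-1}))$, $h\in T((z^{-1}))$ and $v\in U_-((z^{-1}))$. Moreover, $K=U_1T_1U_{-,1}$.*

(b) $U_-((z^{-1}))=U_{-,1}\,U_-[z]$.

*Proof.* (a) The multiplication map $U\times T\times U_-\to G$ is an open embedding, which gives uniqueness. View $k\in K$ as a morphism $\operatorname{Spec}R[[z^{-1}]]\to G$. Every maximal ideal of $R[[z^{-1}]]$ contains $z^{-1}$, and $k(\infty)=1$. So the open set $k^{-1}(UTU_-)$ contains all closed points, and is therefore everything. Thus $k$ factors over $R[[z^{-1}]]$. By uniqueness, each factor equals $1$ at $\infty$.

(b) Let $V_j\subset U_-$ be the product of the root subgroups $x_{-\alpha^\vee}$ with $\alpha^\vee$ of height at least $j$. Then $V_j/V_{j+1}$ is a vector group. Since $R((z^{-1}))=z^{-1}R[[z^{-1}]]\oplus R[z]$, we get
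$$V_j((z^{-1}))\subset U_{-,1}\,V_{j+1}((z^{-1}))\,U_-[z].$$
Start with $V_1=U_-$ and iterate until $V_j$ is trivial. $\square$

Since $z^\mu$ normalizes $U((z^{-1}))$ and $U_-((z^{-1}))$, part (a) gives, for every $\mu\in\Lambda$,
$$KU_-z^\mu\subset U_1\,z^\mu T_1\,U_-((z^{-1})),\qquad z^\mu UK\subset U((z^{-1}))\,z^\mu T_1\,U_{-,1}.\tag{2.3}$$

## 3. Almost dominant slices vs dominant slices

**Proposition 3.1.** *If $\mu$ is almost dominant, then*
$$\mathcal W_\mu=U^\mu_-Kz^\mu\;\cap\;z^\mu KU^\mu .$$
*In particular, if $\mu$ is dominant, then $\mathcal W_\mu=Kz^\mu\cap z^\mu K$.*

*Proof.* An element of the right-hand side has a factorization of each of the two shapes in (2.3). These factorizations coincide by Lemma 2.2(a), so the element lies in $U_1z^\mu T_1U_{-,1}=\mathcal W_\mu$.

Conversely, let $g=uz^\mu hv$ with $u\in U_1$, $h\in T_1$ and $v\in U_{-,1}$. Put $u':=z^{-\mu}uz^\mu$ and $v':=z^\mu vz^{-\mu}$. By (2.1), for $\alpha^\vee\in\Delta^\vee_+$, the $\alpha^\vee$-coordinate of $u'$ and the $(-\alpha^\vee)$-coordinate of $v'$ both lie in
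$$z^{-1-\langle\alpha^\vee,\mu\rangle}R[[z^{-1}]].$$
As $\mu$ is almost dominant, these coordinates are regular at $\infty$, and they vanish there unless $\langle\alpha^\vee,\mu\rangle=-1$. Hence $u'\in KU^\mu$ and $v'\in U^\mu_-K$. It follows that
$$g=(uhv')\,z^\mu=z^\mu\,(u'hv)$$
lies in both cosets.

For dominant $\mu$ the groups $U^\mu$ and $U^\mu_-$ are trivial, which gives the last assertion. $\square$

**Theorem 3.2.** *Let $\lambda\in\Lambda^+$ and let $\mu$ be almost dominant. Choose $w\in W$ with $\mu=w\mu^+$, and a representative $\dot w\in G$ of $w$.*

(1) *The formula $\Phi(a,x,b):=a\,\dot wx\dot w^{-1}\,b$ defines an isomorphism*
$$\Phi\colon U^\mu_-\times\overline{\mathcal W}^\lambda_{\mu^+}\times U^\mu\xrightarrow{\ \sim\ }\overline{\mathcal W}^\lambda_\mu .$$
*Consequently, $\overline{\mathcal W}^\lambda_\mu\simeq\overline{\mathcal W}^\lambda_{\mu^+}\times\mathbb A^{\langle2\rho^\vee,\,\mu^+-\mu\rangle}$.*

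(2) *The image of $p\colon\overline{\mathcal W}^\lambda_\mu\to\overline{\mathrm{Gr}}{}^\lambda_G$ is $\big(G[z^{-1}]_{U_-}\cdot z^\mu\big)\cap\overline{\mathrm{Gr}}{}^\lambda_G$.*

*Proof.* (1) Since $\dot w$ normalizes $K$, Proposition 3.1 for $\mu^+$ gives
$$\dot w\,\mathcal W_{\mu^+}\dot w^{-1}=Kz^\mu\cap z^\mu K .$$
Let $a\in U^\mu_-$ and $b\in U^\mu$. By (2.2) we have $Kz^\mu b=Kz^\mu$ and $az^\mu K=z^\mu K$. Therefore
$$a\,\dot w\,\mathcal W_{\mu^+}\dot w^{-1}\,b=aKz^\mu\cap z^\mu Kb.\tag{3.1}$$
By Proposition 3.1 for $\mu$, the union of the sets (3.1) over all pairs $(a,b)$ is $\mathcal W_\mu$. The union is disjoint, because an element $g$ of (3.1) determines the pair:
$$a=(gz^{-\mu})(\infty),\qquad b=(z^{-\mu}g)(\infty).\tag{3.2}$$
So the formula for $\Phi$ defines a bijection $U^\mu_-\times\mathcal W_{\mu^+}\times U^\mu\to\mathcal W_\mu$.

The elements $a\dot w$ and $\dot w^{-1}b$ belong to $G$. Hence $\Phi(a,x,b)$ lies in $\overline{\mathcal X}{}^\lambda$ if and only if $x$ does. Thus the map in (1) is well defined and bijective on $R$-points, naturally in $R$. It is therefore an isomorphism.

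It remains to count dimensions. The sum $\sum_{\alpha^\vee\in\Delta^\vee_+}|\langle\alpha^\vee,\mu\rangle|$ depends only on the orbit $W\mu$, so it equals $\langle2\rho^\vee,\mu^+\rangle$. Since every negative pairing $\langle\alpha^\vee,\mu\rangle$ equals $-1$,
$$\langle2\rho^\vee,\mu^+-\mu\rangle=\sum_{\alpha^\vee\in\Delta^\vee_+}\big(|\langle\alpha^\vee,\mu\rangle|-\langle\alpha^\vee,\mu\rangle\big)=2\dim U^\mu=\dim(U^\mu_-\times U^\mu).$$

(2) Here we work with $\mathbb C$-points. If $g\in\overline{\mathcal W}^\lambda_\mu$, then Proposition 3.1 shows that
$$gz^{-\mu}\in G[z^{\pm1}]\cap U_-K=G[z^{-1}]_{U_-}.$$
So $p(g)$ lies in the stated intersection.

Conversely, let $k\in G[z^{-1}]_{U_-}$ satisfy $kz^\mu\in\overline{\mathcal X}{}^\lambda$. By (2.3) and Lemma 2.2(b), we can write $kz^\mu=gn$ with $g\in\mathcal W_\mu$ and $n\in U_-[z]$. Then $g=kz^\mu n^{-1}$ lies in $\overline{\mathcal W}^\lambda_\mu$, and $p(g)=k\cdot z^\mu$. $\square$

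This completes the proof of the theorem of Krylov and Perunov. Their argument also shows that $p$ is a trivial fibration over its image, and this follows from the formula for $\Phi$ as well.

**Corollary 3.3.** *For almost dominant $\mu$, we have*
$$p\big(\Phi(a,x,b)\big)=a\dot w\cdot p(x),\tag{3.3}$$
*and $p$ is a trivial fibration over its image, with fiber $U^\mu\simeq\mathbb A^{\langle\rho^\vee,\,\mu^+-\mu\rangle}$.*

*Proof.* Formula (3.3) holds because $\dot w^{-1}b\in G$. It therefore suffices to show that $p$ restricts to a locally closed embedding on the locus $b=1$. By Proposition 3.1 and (3.2), this locus is
$$U^\mu_-Kz^\mu\cap z^\mu K\cap\overline{\mathcal X}{}^\lambda ,$$
which is closed in $z^\mu(K\cap G[z^{-1}])$. The map $K\cap G[z^{-1}]\to\mathrm{Gr}_G$ is the open embedding of the big cell (see [Zhu, Section 2.3]). Translating by $z^\mu$ gives the claim. $\square$

**Remark 3.4.** An element $t\in T$ acts on slices by conjugation. The loop rotation by $s\in\mathbb C^\times$ acts on $\overline{\mathcal W}^\lambda_\mu$ by $g(z)\mapsto g(s^{-1}z)s^\mu$. Substituting into $\Phi$, we find
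$$t\cdot(a,x,b)=\big(tat^{-1},\,w^{-1}(t)\cdot x,\,tbt^{-1}\big),\qquad s\cdot(a,x,b)=\big(a,\,s\cdot x,\,s^{-\mu}bs^\mu\big).$$

**Remark 3.5.** The proof of Theorem 3.2(1) uses no property of $\mathbb C$. It applies unchanged to a split reductive group over any commutative ring, with slices defined as in [MW].

**Remark 3.6.** Take $G=\mathrm{GL}_2$, $\lambda=(2k+1,0)$ and $\mu=(k,k+1)$, with $k\geqslant0$. The slice consists of the polynomial matrices
$$\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad D\text{ monic of degree }k+1,\quad \deg B,\ \deg C\leqslant k,\quad AD-BC=z^{2k+1}.$$
These conditions force $A$ to be monic of degree $k$. The inverse of $\Phi$ uses $A$ to remove the coefficients of $z^k$ from $B$ and $C$, by one column operation and one row operation. It then interchanges the two rows and the two columns. The result lies in $\overline{\mathcal W}^\lambda_{(k+1,k)}$, and the two removed coefficients are the coordinates on $\mathbb A^2$.

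## 4. Minuscule coweights and convolution diagrams

### 4.1. Minuscule coweights

The slice $\overline{\mathcal W}^\lambda_\lambda$ is the single point $z^\lambda$. So Theorem 3.2 specializes as follows.

**Corollary 4.1.** *If $\mu\in W\lambda$ is almost dominant, then $(a,b)\mapsto az^\mu b$ is an isomorphism $U^\mu_-\times U^\mu\xrightarrow{\sim}\overline{\mathcal W}^\lambda_\mu$. When $\lambda$ is minuscule, this applies to every $\mu\in W\lambda$.*

In the minuscule case, $U^\mu_-z^\mu$ and $z^\mu U^\mu$ are the repellent and the attractor described in [KP, Section 4]. Matrices of the form $az^\mu b$ are also familiar as classical limits of linear Lax matrices; compare [FPT].

### 4.2. Convolution diagrams over slices

Let $\underline\lambda=(\lambda_1,\dots,\lambda_N)$ be dominant coweights with sum $\lambda$. Let $\widetilde{\mathrm{Gr}}{}^{\underline\lambda}_G\to\overline{\mathrm{Gr}}{}^\lambda_G$ be the convolution morphism, which is $G$-equivariant. The convolution diagram over the slice is the fiber product
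$$\widetilde{\mathcal W}^{\underline\lambda}_\mu=\overline{\mathcal W}^\lambda_\mu\times_{\overline{\mathrm{Gr}}{}^\lambda_G}\widetilde{\mathrm{Gr}}{}^{\underline\lambda}_G .$$

**Corollary 4.2.** *For almost dominant $\mu$, the map $\Phi$ lifts to an isomorphism*
$$U^\mu_-\times\widetilde{\mathcal W}^{\underline\lambda}_{\mu^+}\times U^\mu\xrightarrow{\ \sim\ }\widetilde{\mathcal W}^{\underline\lambda}_\mu .$$

*Proof.* By (3.3) and equivariance, a point $y\in\widetilde{\mathrm{Gr}}{}^{\underline\lambda}_G$ lies over $p(x)$ if and only if $a\dot w\cdot y$ lies over $p(\Phi(a,x,b))$. So
$$\big(a,(x,y),b\big)\mapsto\big(\Phi(a,x,b),\,a\dot w\cdot y\big)$$
is the required isomorphism. $\square$
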